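# Subtree cover by a single reduction rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Marx proved that one can decide in time $f(B)\,m^4$ whether a weighted tree can be covered by $m$ rooted subtrees of weight at most $B$. We give a short, self-contained proof that uses no integer programming, Graver bases or dynamic programming. If a vertex has very many small branches, a small, nearly proportional sample of them can be moved to a copy of that vertex without changing the optimum. Applied from the leaves up, this rule breaks the tree into independent trees of bounded size. The running time improves to $f(B)\,m$.

## 1. Introduction

An instance of *subtree cover* consists of a rooted tree $T$ with $n$ vertices and positive integer edge weights, and positive integers $m$ and $B$. The question is whether $T$ is the union of $m$ subtrees, each containing the root and having weight at most $B$. Equivalently, $m$ salesmen starting at the root must visit all vertices and return within time $2B$.

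**Previous results.** The main theorem of Chen and Marx [1] solves this problem in time $f(B)\,m^4$ for a computable $f$. They introduced tree-fold integer programs to prove it. The theory of these programs was improved by Eisenbrand, Hunkenschröder and Klein [5] and by Koutecký, Levin and Onn [10], and streamlined by Knop, Pilipczuk and Wrochna [9]. For subtree cover, [5] gives time $2^{2^{\mathrm{poly}(B)}}n^{O(1)}$. The near-linear tree-fold algorithms of [2, 7] give time $f(B)\,n\log^{O(1)}n$.

The simplest earlier proof we know is assembled from these works. It has four parts:

1. a formulation as a tree-fold integer program;
2. a bound on the Graver basis of its matrix;
3. a dynamic program that finds an improving step;
4. a convergence or scaling argument, with an auxiliary program to find a starting point.

**What is new.** We replace these four parts by one reduction rule, and obtain linear time.

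> **Theorem 1.** For a computable function $f$, subtree cover can be solved in time $f(B)\,m$. The algorithm outputs the subtrees when they exist.

Time is measured on the word RAM. The proof also yields a structural fact: every instance can be split into trees of size bounded in terms of $B$ without changing the number of subtrees needed. Our $f$ is a tower of exponentials, as in [1], so the dependence on $B$ is worse than in [5].

**Credit.** Lemma 1 below is an explicit form of a lemma of Klein [8], which was extended to signed vectors in [3]. Those proofs intersect integer cones. We instead name the common subsum directly by Diophantine approximation, in the spirit of Frank and Tardos [6]. Cslovjecsek, Koutecký, Lassota, Pilipczuk and Polak [4] used Klein's lemma to split the blocks of an $n$-fold program before calling a mixed integer programming solver. We split at every level of the tree, including the root, and so need no solver.

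Sections 2–4 are the whole proof of Theorem 1. Since the tree-fold theorem of [1] is of independent interest, the appendix gives a separate short proof of it.

## 2. Samples

Write $\|\cdot\|$ for the maximum norm. We use Cramer's rule and two textbook facts.

* **Dirichlet.** For $\alpha\in\mathbb R^k$ and a positive integer $N$, there are an integer $1\le q\le N^k$ and $p\in\mathbb Z^k$ with $\|p-q\alpha\|\le 1/N$. (Modulo 1, two of the points $0,\alpha,\dots,N^k\alpha$ lie in the same box of side $1/N$.)
* **Carathéodory.** A nonnegative combination of vectors is a nonnegative combination of a linearly independent subset of them.

Fix positive integers $k$ and $K$, and put
$$N=3k(kK)^k,\qquad H=N!\,N^{k+1}.$$
Given a nonzero $b\in\mathbb Z^k$, choose an integer $q$ and $p\in\mathbb Z^k$ with
$$1\le q\le N^k,\qquad \Big\|\,p-\frac{q}{\|b\|}\,b\,\Big\|\le\frac1N. \tag{1}$$
Call $s=N!\,p$ a *sample* of $b$.

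Since $p$ is integral and $1/N<1$, we have $\|p\|=q$, and $p$ vanishes wherever $b$ does. In particular $0<\|s\|\le H$. A sample can be found by trying all pairs $(q,p)$ with $\|p\|=q\le N^k$, and their number depends only on $k$ and $K$.

> **Lemma 1.** Let $s$ be a sample of $b$, where $\|b\|>H^3$. Every finite family of integer vectors of norm at most $K$ with sum $b$ has a subfamily with sum $s$.

*Proof.* Call a vector *frequent* if it occurs at least $H$ times in the family. The sum of the other members has norm at most $(2K+1)^kKH\le H^2$. Let $y$ be $q/\|b\|$ times the sum of the frequent members. By (1),
$$\|p-y\|\le \frac1N+\frac{N^kH^2}{H^3}\le\frac2N .$$

By Carathéodory, $y$ is a nonnegative combination of linearly independent frequent vectors. Add unit vectors to these to form the columns of an invertible $k\times k$ matrix $Q$. Then $Q^{-1}y$ is nonnegative and vanishes at the added columns.

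Let $\delta=|\det Q|$. Every minor of $Q$ is at most $(kK)^k$ in absolute value. Hence $\delta\le N$, and by Cramer's rule $\delta Q^{-1}$ is an integer matrix that stretches norms by a factor of at most $N/3$. The integer vector $z=\delta Q^{-1}p$ is therefore within distance $2/3$ of $\delta Q^{-1}y$. So $z$ too is nonnegative and vanishes at the added columns. Also $\|z\|\le N^{k+1}$.

The vector $x=(N!/\delta)z$ thus has entries in $\{0,1,\dots,H\}$, and $Qx=s$. This writes $s$ as a sum of frequent vectors, each used at most $H$ times. ∎

## 3. The reduction rule

We work with rooted forests in which every vertex is at weighted distance at most $B$ from its root. A *leaf* is a vertex without children.

A *tour* is a nonempty set of leaves of one tree whose paths to the root have a union of weight at most $B$. We call this weight the weight of the tour. A *cover* is a partition of the leaves into tours; the singletons always form one. Let $\mathrm{opt}$ be the least number of tours in a cover. Rooted subtrees cover a tree exactly when they cover its leaves, so subtree cover asks whether $\mathrm{opt}(T)\le m$.

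A *branch* at a vertex $v$ consists of an edge from $v$ to a child, together with everything below that child. Its *type* is its isomorphism class as a weighted tree rooted at $v$.

Let $U$ be a nonempty proper subset of the branches at $v$. To *split off* $U$, create a twin $v'$ of $v$ and move the branches in $U$ from $v$ to $v'$. The twin has the same parent as $v$, joined by an edge of the same weight. If $v$ is a root, then $v'$ is the root of a new tree.

Splitting preserves the leaves, and all depths and distances from the root. Every cover of the new forest is a cover of the old one, because identifying $v'$ with $v$ makes no tour heavier. So splitting never decreases $\mathrm{opt}$.

> **Lemma 2.** There is a computable function $D=D(B,r)$ with the following property. Suppose $v$ has more than $D$ branches, each with at most $r$ edges. Then some set of at most $D$ of them can be split off without changing $\mathrm{opt}$. Given the number of branches of each type, we can compute how many of each type to take in time depending only on $B$ and $r$.

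*Proof.* List the finitely many types with at most $r$ edges and with weights at most $B$, and let $\theta$ be their number. Use Section 2 with $k=\theta+B$ and $K=r+B$, and put $D=\theta H^3$.

Let $a\in\mathbb Z^\theta$ count the branches at $v$ by type, and let $b=(a,0)\in\mathbb Z^\theta\times\mathbb Z^B$. Then $\|b\|>H^3$. Compute a sample of $b$. It has the form $(a',0)$. The rule is:

$$\text{split off } a'_i \text{ branches of type } i, \text{ for each } i.$$

All sets of branches with these type counts give isomorphic forests. It therefore suffices to exhibit one such set that can be split off without increasing $\mathrm{opt}$.

Fix an optimal cover. A *piece* is a nonempty intersection of a tour with a branch at $v$. Its *size* is the weight of the union of the paths from $v$ to its leaves, a number in $\{1,\dots,B\}$.

The pieces of a tour lie in distinct branches, so their sizes add up to the weight that the tour uses below $v$. If we replace them by other pieces of the same sizes, the tour uses at most this weight below $v$, and the same edges elsewhere. Hence:

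$(\ast)$ *Permuting pieces of equal size among the tours gives another optimal cover.*

Now form a family of vectors in $\mathbb Z^\theta\times\mathbb Z^B$.

* Each branch at $v$ contributes $(e_i,c)$. Here $i$ is its type, $e_i$ is the unit vector, and $c_j$ is the number of pieces of size $j$ in the branch.
* Each tour contributes $(0,-c)$, where $c_j$ is the number of pieces of size $j$ in the tour.

A branch has at most $r$ pieces and a tour has at most $B$, so these vectors have norm at most $K$. Every piece lies in one branch and one tour, so their sum is $b$.

By Lemma 1, there are a set $U$ of branches and a set $\mathcal X$ of tours whose vectors sum to $(a',0)$. The first $\theta$ coordinates say that $U$ has type counts $a'$. In particular $0<|U|\le\theta H\le D$, so $U$ can be split off. The last $B$ coordinates say that $U$ and $\mathcal X$ contain equally many pieces of each size.

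By $(\ast)$, we may give the pieces in $U$ to the tours in $\mathcal X$, and the remaining pieces to the remaining tours. Now no tour meets both a branch in $U$ and a branch at $v$ outside $U$. After $U$ is split off, every tour therefore still lies in one tree and has the same weight. So $\mathrm{opt}$ does not increase. ∎

## 4. Proof of Theorem 1

Answer no if $T$ has more than $mB$ edges, or has a vertex at distance more than $B$ from the root. Otherwise $n\le mB+1$, and every vertex has depth at most $B$.

Put $r_B=0$ and $r_i=(r_{i+1}+1)\,D(B,r_{i+1}+1)$ for $i<B$. For $i=B,B-1,\dots,0$ in turn, we ensure that

$$\text{every vertex of depth } i \text{ has at most } r_i \text{ edges below it.}$$

This holds for $i=B$. Once it holds for $i+1$, every branch at a vertex $v$ of depth $i$ has at most $r=r_{i+1}+1$ edges. Apply Lemma 2 to $v$ for as long as it has more than $D(B,r)$ branches. Afterwards $v$ and each of its twins have at most $D(B,r)$ branches, and so at most $r_i$ edges below them.

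At the end we have a forest with the same leaves and the same optimum as $T$, and each of its trees has at most $r_0$ edges. Solve each tree by brute force. The resulting tours form an optimal cover of $T$. Compare their number with $m$.

For the running time, note that there are never more than $n$ vertices of a given depth, since their subtrees have disjoint nonempty sets of leaves. So at each depth we determine the types of at most $n$ branches and perform at most $n$ splits. At the end we solve at most $n$ trees. If we keep the branches at $v$ in one list per type, with a counter, each of these operations takes time bounded by a computable function of $B$. As $n\le mB+1$, the total is $f(B)\,m$. ∎

## Appendix. The tree-fold theorem

Nothing above depends on this appendix. Chen and Marx [1] prove the following statement with $n^3L$ in place of $n^2L$. Faster algorithms are known [2, 7]; our aim is only a short complete proof.

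> **Theorem 2.** Let $A$ be a tree-fold matrix with $nt$ columns, built from $s_i\times t$ matrices $A_1,\dots,A_\tau$. Let $c,b,l,u$ be integer vectors of total encoding length $L$. Then
> $$\min\{c\cdot x: Ax=b,\ l\le x\le u,\ x\in\mathbb Z^{nt}\}$$
> can be solved in $f(t,s_1,\dots,s_\tau,\|A\|_\infty)\,n^2L$ arithmetic operations, for a computable $f$.

Lemma 3 is essentially the bound of [9], the dynamic program follows [5], and refining one variable at a time is an idea of [7]. We join them by a parity argument, and need neither a convergence analysis nor a separate feasibility phase.

Say that a matrix has *depth* $0$ if it has no rows. It has *depth at most $d$* if, after reordering its rows, it is block diagonal and each block has depth at most $d-1$ once at most one row is deleted. Blocks without rows are allowed. All we use about tree-fold matrices is that they have depth at most $d=s_1+\dots+s_\tau$ and at most $dn$ rows.

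By induction on $d$, for every $i$, at most $d$ rows have nonzero entries both in the first $i$ columns and in the remaining ones. We say that these rows *cross* $i$.

In the next two lemmas, $A$ has depth at most $d$, has $\nu$ columns, and has entries of absolute value at most $\Delta$, where $\Delta\ge1$. We write $\ker A$ for its integer kernel.

> **Lemma 3.** Every $z\in\ker A$ is a sum of vectors of $\ker A$ that lie in a common closed orthant and have $\ell_1$-norm at most $g_d=(2\Delta)^{2^d-1}$.

*Proof.* For $d=0$, use signed unit vectors. Otherwise treat each block separately. Delete its row $\rho$ and decompose $z=\sum_i h^i$ by induction. The integers $\rho\cdot h^i$ sum to zero and lie in $[-G,G]$, where $G=\Delta g_{d-1}$.

Order them by taking a negative one when the running sum is positive, and a nonnegative one otherwise. All running sums lie in $(-G,G]$. By pigeonhole, some nonempty group of at most $2G$ terms has sum zero. Remove it and repeat. The vectors $h^i$ in each group add up to a kernel vector of $\ell_1$-norm at most $2Gg_{d-1}=g_d$. ∎

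> **Lemma 4.** Let $F(z)=\sum_iF_i(z_i)$, where each $F_i:\mathbb R\to\mathbb R\cup\{\infty\}$ is convex, and suppose $F$ attains a finite minimum on $\ker A$. Given a minimizer $x$ of $F$ on $\{z\in\ker A: z_j\text{ even}\}$, we can find a minimizer on $\ker A$ with $f(d,\Delta)\,\nu$ operations and evaluations of the $F_i$.

*Proof.* We first show that some minimizer has the form $x+h$ with $\|h\|_1\le g_d$. Let $y$ be any minimizer. If $y_j$ is even, take $h=0$. Otherwise, the decomposition of $y-x$ in Lemma 3 has a summand $h$ with $h_j$ odd. Then $y-h$ has an even $j$th coordinate, so $F(y-h)\ge F(x)$. Each $h_i$ lies between $0$ and $y_i-x_i$, so convexity gives
$$F(x+h)+F(y-h)\le F(x)+F(y).$$
Hence $F(x+h)\le F(y)$. (Minimizers are understood to have finite value.)

To find $h$, choose $h_1,h_2,\dots\in[-g_d,g_d]$ in order, keeping $A(h_1,\dots,h_i,0,\dots,0)$ as the state. If $Ah=0$ and $\|h\|_1\le g_d$, this state is supported on the rows crossing $i$ and has norm at most $\Delta g_d$. There are at most $(2\Delta g_d+1)^d$ such states for each $i$. A shortest path through them from state $0$ to state $0$, with step costs $F_i(x_i+h_i)$, gives a minimizer. ∎

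*Proof of Theorem 2.* Translate so that $l=0$. We may assume $u\ge0$. Introduce variables $y=Ax$, and let $A'$ be the matrix of the system $Ax-y=0$. Place the column of $y_\rho$ at the end of the block from which row $\rho$ is deleted. Then $A'$ still has depth at most $d$, and it has $\nu\le(t+d)n$ columns.

Put $M=1+\sum_i|c_i|u_i$ and
$$F(x,y)=\begin{cases}c\cdot x+M\|y-b\|_1&\text{if }0\le x\le u,\\ \infty&\text{otherwise.}\end{cases}$$
A minimizer of $F$ on $\ker A'$ solves the program if $y=b$, and shows that it is infeasible otherwise.

We maintain a minimizer among the vectors of $\ker A'$ whose $i$th coordinate is divisible by $\sigma_i$ for every $i$. Initially every $\sigma_i$ is the least power of two exceeding $\|u\|$, and $0$ is the minimizer. Halve $\sigma_1,\dots,\sigma_\nu$ one at a time, cyclically, until all equal $1$.

After halving $\sigma_j$, let $S=\mathrm{diag}(\sigma_1,\dots,\sigma_\nu)$ and $A''=A'S/\min_i\sigma_i$. The matrix $A''$ is $A'$ with some columns doubled. The admissible vectors are now the $Sz$ with $z\in\ker A''$, and the previously admissible ones are those with $z_j$ even. So Lemma 4, applied to $A''$ and $z\mapsto F(Sz)$, updates the minimizer. There are $O(\nu L)$ halvings, which gives the stated bound. ∎
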